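\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref,eucal,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
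\newcommand{\NUEP}{\textup{(\textsf{NUEP})}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Relative Glimm Theorem]{Glimm's Theorem for $C^*$-Inclusions and
Locally Normal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a unital $C^*$-algebra generated by a countable set together with
countably many von Neumann algebras with separable preduals. A representation
of $\B$ is locally normal if it is normal on each of these von Neumann
algebras. We prove that the theorems of Dixmier and Glimm on separable
$C^*$-algebras extend to locally normal representations. If $\B$ is prime and
has a faithful locally normal representation on a separable Hilbert space, then
either it has exactly one faithful locally normal factor representation, up to
quasi-equivalence, or it has continuum many inequivalent faithful locally
normal irreducible representations. The first case is characterized by a
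unique extension property.

This gives a Glimm dichotomy relative to the subalgebra for every separable
$C^*$-inclusion, and a dichotomy for weak equivalence classes of
correspondences. We deduce that the trace of a subfactor of a $II_1$ factor
with separable predual extends to a pure state if and only if the Jones index
is infinite. We also show that every countable ICC group has an irreducible
representation whose restriction to each finitely generated subgroup of
infinite index is quasi-equivalent to the regular representation, and that
local nets of factors have pure locally normal states whether or not they have
the split property.
\end{abstract}
\maketitle

\section{Introduction}

We prove a version of Glimm's theorem in which a subalgebra is held fixed. As
in the work of Pitts and Zarikian \cite{PZ}, a unital $C^*$-algebra $\Cc$ and a
$C^*$-subalgebra $\D$ containing its unit are said to form a
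\emph{$C^*$-inclusion} $(\Cc,\D)$. Given a representation of $\D$, we want to
know whether, up to multiplicity, it is the restriction of an irreducible
representation of $\Cc$, and if so in how many ways.

\subsection{Few Extensions and Many}

Pitts and Zarikian measure the size of $\D$ in $\Cc$ by the scarcity of
extensions. Two of the conditions they compare are:
\begin{itemize}
\item[] (\textsf{UEP}) Each pure state of $\D$ has just one state extension to
$\Cc$.
\item[] (\textsf{f!PsE}) The embedding of $\D$ into its injective envelope
$I(\D)$ has just one unital completely positive (ucp) extension to $\Cc$, and
this extension is faithful.
\end{itemize}
For a weakly dense $C^*$-subalgebra $\B$ of a $W^*$-algebra $\Pp$ we add a
third, the \emph{normal unique extension property}:
\begin{itemize}
\item[] \NUEP\ Each normal state of $\Pp$ is the only state of $\Pp$ which
extends its restriction to $\B$.
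\end{itemize}
It implies (\textsf{f!PsE}) for $(\Pp,\B)$, by Proposition \ref{PsE}. We will
see that this condition is the dividing line between a single extension and a
continuum of irreducible ones.

Pure states always have pure extensions. For separable inclusions, Longo
\cite{Longo} and Popa \cite{Popa84} proved that factor states have factorial
extensions. A pure extension of a state which is not pure is harder to find.
One can decompose any extension into pure states, but their restrictions to
$\D$ will usually be disjoint from the given state.

\subsection{Locally Normal Representations}

When there is no subalgebra to respect, the situation is well understood.

\begin{theorem}[Dixmier \cite{Dix60}, Glimm \cite{Glimm}]\label{classical}
A separable prime $C^*$-algebra has either exactly one faithful factor
representation, up to quasi-equivalence, or continuum many inequivalent
faithful irreducible representations. The first case occurs if and only if it
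has an ideal isomorphic to the compact operators on a nonzero Hilbert space.
\end{theorem}

To hold $\D$ fixed in a representation $\rho$ of $\Cc$, we adjoin the weak
closure $\rho(\D)''$ to $\rho(\Cc)$ and admit only those representations which
are normal on it. It costs nothing to fix countably many subalgebras at once.
So we consider a unital $C^*$-algebra $\B$ generated by a countable set and a
sequence of $W^*$-algebras $\M_n$ with separable preduals, and we call a
representation \emph{locally normal} if it is normal on every $\M_n$. The term
comes from the study of nets of observable algebras \cite{HKK,Tak}. Connes'
correspondences are another instance.

The classical arguments do not apply here. The algebra $\B$ is not separable in
general. Its locally normal states need not form a compact set, and may include
no pure state. Decomposition over a maximal abelian subalgebra of the commutant
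usually destroys normality. Nevertheless the dichotomy survives.

\begin{theorem}\label{main}
Suppose $\B$ is prime and has a faithful locally normal representation on a
separable Hilbert space. Then exactly one of the following holds:
\begin{enumerate}
\item Up to quasi-equivalence, $\B$ has exactly one faithful locally normal
factor representation.
\item $\B$ has continuum many inequivalent faithful locally normal irreducible
representations.
\end{enumerate}
If $\sigma$ is any faithful locally normal factor representation, then
\textup{(i)} holds if and only if $(\sigma(\B)'',\sigma(\B))$ has \NUEP.
\end{theorem}

This is proved as Theorems \ref{dichotomy} and \ref{char}. Theorem \ref{glimm}
is the corresponding form of Glimm's characterization of type $I$ algebras, and
Theorem \ref{inclusion} is the form for $C^*$-inclusions.

\subsection{Consequences and Earlier Work}

In Section \ref{W section} we verify the second alternative inside $II_1$
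factors. Singular extensions of the trace of a subfactor were studied by Pop
\cite{Pop} and Popa \cite{Popa99} in connection with the relative Dixmier
property. We show that a \emph{pure} extension exists exactly when the index is
infinite (Theorem \ref{index}).

Section \ref{applications} treats groups, correspondences, and nets. The
regular representation of a countable ICC group is weakly equivalent to an
irreducible one, by Dixmier's theorem. We show that it can be made irreducible
without changing its quasi-equivalence class on any of countably many given
subgroups of infinite index. For correspondences, the closest earlier results
we know are one example of each alternative. Bannon, Marrakchi, and Ozawa
\cite[Prop.~3.2]{BMO} showed that the identity correspondence of a full factor
is contained in everything weakly equivalent to it. Popa
\cite[Cor.~1.3]{Popa21} constructed irreducible correspondences between the
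hyperfinite $II_1$ factor and any continuous factor with separable predual.

The use of Baire category goes back to Dixmier \cite{Dix60} and Effros
\cite{Effros}. We apply it in a Polish topology on the locally normal states.
This topology is finer than the weak$^*$ topology but has the same closed
convex sets, by a convexity argument familiar from the theory of
correspondences. Consequently each locally normal state is close to an average
of locally normal states on which a given observable is nearly constant, with
the same constant for all of them. This step is similar in spirit to the
flatness property of \cite{Popa21}. If the states being averaged can be moved
to mutually disjoint positions, their average is nearly pure. If they cannot,
there are points where the topology agrees with the norm topology, and the same
averages show that these points are factor states.

\section{Locally Normal States}

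\subsection{Definitions and First Properties}

All $C^*$-algebras, subalgebras, and representations are unital, and ideals are
closed and two-sided. The GNS triple of a state $\omega$ is
$(\pi_\omega,\Hh_\omega,\xi_\omega)$. A state is \emph{$\sigma$-normal} if it
comes from a normal state of the weak closure of the range of $\sigma$. Two
states are \emph{disjoint} if their GNS representations are. We identify
functionals on a $C^*$-algebra with normal functionals on its bidual.

\begin{definition}
A \textbf{$W^*$-generated algebra} is a $C^*$-algebra $\B$ with a distinguished
sequence of $C^*$-subalgebras $\M_n$, each a $W^*$-algebra with separable
predual, such that $\B$ is generated by the $\M_n$ and a countable set. A
representation is \textbf{locally normal} if it is normal on each $\M_n$. We
write $\Sigma$ for the convex set of states whose GNS representations are
locally normal. We say that $\B$ is \textbf{separably represented} if it has a
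faithful locally normal representation on a separable Hilbert space.
\end{definition}

Fix a separable $C^*$-subalgebra $\A\subseteq\B$ which, with the $\M_n$,
generates $\B$, and for which $\A\cap\M_n$ is weakly dense in $\M_n$ for every
$n$. Fix also a countable dense subset $\A_0\subseteq\A$.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item A state $\omega$ of $\B$ lies in $\Sigma$ if and only if
$\omega(a^*\,\cdot\,a)$ is normal on $\M_n$ for all $a\in\A_0$ and all $n$.
\item If $\sigma$ is locally normal, then $\sigma(\A)''=\sigma(\B)''$. In
particular, $\Hh_\omega$ is separable for $\omega\in\Sigma$, and two elements
of $\Sigma$ which agree on $\A$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity is clear. Conversely, let $\K=[\pi_\omega(\A)\xi_\omega]$. By
hypothesis $\K$ lies in the subspace on which $\M_n$ acts normally. Each
element of $\M_n$ is the strong limit of a bounded net in $\A\cap\M_n$, so $\K$
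is invariant under $\M_n$. Hence $\K$ is invariant under $\B$, and
$\K=\Hh_\omega$.

(ii) By normality, $\sigma(\M_n)\subseteq\sigma(\A)''$. For the last assertion,
apply this to the direct sum of the two GNS representations.
\end{proof}

Let $\E=\prod_{n,\,a\in\A_0}(\M_n)_*$, a separable Fr\'echet space. By Lemma
\ref{basic}, the affine map
\[
\iota:\Sigma\to\E,\qquad
\iota(\omega)=\big(\omega(a^*\,\cdot\,a)|_{\M_n}\big)_{n,a},
\]
is injective. We give $\Sigma$ the topology pulled back from $\E$ and call it
the \emph{local topology}. Topological statements about $\Sigma$ refer to it
unless we say otherwise. It is coarser than the norm topology, and convex
combinations are continuous. Since $\A_0$ is dense, for each $a\in\A$ the map
$\omega\mapsto\omega(a^*\,\cdot\,a)|_{\M_n}$ is continuous into $(\M_n)_*$.
Hence $\omega\mapsto\omega(a^*\,\cdot\,a)/\omega(a^*a)$ is continuous into
$\Sigma$ wherever it is defined.

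\begin{proposition}\label{topology}\hfill
\begin{enumerate}
\item $\Sigma$ is a Polish space, and its topology is finer than the weak$^*$
topology.
\item A convex subset of $\Sigma$ has the same closure in $\Sigma$ for the
local and weak$^*$ topologies.
\item Suppose $\B$ is separably represented. Then $\Sigma$ is weak$^*$ dense in
the state space of $\B$. A locally normal representation $\sigma$ is faithful
if and only if the $\sigma$-normal states are dense in $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose $\iota(\omega_k)\to(f_{n,a})$ in $\E$. Any weak$^*$ cluster point
$\omega$ of $(\omega_k)$ satisfies $\omega(a^*xa)=f_{n,a}(x)$ for $x\in\M_n$.
By Lemma \ref{basic}, $\omega\in\Sigma$ and $\omega$ is uniquely determined. So
$\iota(\Sigma)$ is closed, and $\omega_k\to\omega$ weak$^*$.

(ii) The composition of $\iota$ with a continuous linear functional on $\E$ is
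evaluation at an element of $\B$. Thus $\iota$ is continuous from the weak$^*$
topology to the weak topology of $\E$, and Mazur's theorem applies.

(iii) If $\sigma$ is faithful, the $\sigma$-normal states form a convex subset
of $\Sigma$ which is weak$^*$ dense in the state space
\cite[3.4.1]{Dixmier}. By (ii) it is dense in $\Sigma$. Conversely, if it is
dense, then $\Sigma$ annihilates $\ker\sigma$, and so $\ker\sigma=0$.
\end{proof}

\begin{proposition}\label{generic}
Suppose $\B$ is separably represented. For all $\psi$ in a comeager subset of
$\Sigma$, the representation $\pi_\psi$ is faithful, and every normal state of
every $\M_n$ is a vector state in $\pi_\psi$.
\end{proposition}

\begin{proof}
Let $\Pp$ be the weak closure of $\B$ in a faithful locally normal
representation on a separable space. The faithful normal states of $\Pp$
restrict to a dense subset $S$ of $\Sigma$. For $\psi\in S$, the representation
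$\pi_\psi$ is the restriction of the standard representation of $\Pp$. Thus it
is faithful, and every normal state of $\Pp$, hence of $\M_n$, is a vector
state in it.

Let $U\subseteq\Sigma$ be nonempty and open. Consider the set of $\psi$ for
which $U$ contains a state of the form $\sum_{j=1}^m\psi(a_j^*\,\cdot\,a_j)$
with $a_j\in\A$. This set is open. States of this form are norm dense among the
$\pi_\psi$-normal states, so the set contains $S$ by Proposition
\ref{topology}(iii). Intersecting over a countable base, and using Proposition
\ref{topology}(iii) again, we see that $\pi_\psi$ is faithful on a comeager
set.

For a normal state $\varphi$ of $\M_n$, the condition
$\inf_{a\in\A}\|\psi(a^*\,\cdot\,a)|_{\M_n}-\varphi\|=0$ defines a $G_\delta$
set containing $S$. Intersect over all $n$ and a countable dense set of
$\varphi$. The result follows because the vector states of a von Neumann
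algebra form a norm closed set \cite[\S7.3]{KR}.
\end{proof}

\begin{lemma}\label{disjoint}
The set $\Delta$ of disjoint pairs is a $G_\delta$ in $\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
In $\B^{**}$, the central support of $\chi\in\Sigma$ is the supremum of the
supports of the functionals $\chi(a^*\,\cdot\,a)$, $a\in\A_0$. So $\psi$ is
disjoint from $\chi$ if and only if it is orthogonal to each of them, that is,
\[
\inf\{\psi(1-b)+\chi(a^*ba): b\in\B,\ 0\le b\le1\}=0
\qquad\text{for all }a\in\A_0. \qedhere
\]
\end{proof}

We next place \NUEP\ among the conditions of \cite{PZ}.

\begin{proposition}\label{PsE}
If $(\Pp,\B)$ has \NUEP, then it has \textup{(\textsf{f!PsE})}.
\end{proposition}

\begin{proof}
Let $\Pp$ act normally and faithfully on $\Hh$. Composing with vector states
shows that the inclusion is the only ucp map $\Pp\to B(\Hh)$ which fixes $\B$.
Suppose a ucp map $\theta:\Pp\to B(\K)$ is completely isometric on $\B$.
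Arveson's theorem gives a ucp map $\kappa:B(\K)\to B(\Hh)$ such that
$\kappa\theta$ fixes $\B$, and therefore fixes $\Pp$. So $\theta$ is completely
isometric. Thus $\Pp$ is an essential extension of $\B$, and
$\B\subseteq\Pp\subseteq I(\Pp)=I(\B)$ \cite{Hamana}. Now apply
\cite[Example 2.11]{PZ}.
\end{proof}

\subsection{First Examples}

\begin{example}[separable algebras]
If every $\M_n$ is $\bbC1$, then $\B$ is an arbitrary separable $C^*$-algebra,
and $\Sigma$ is its state space with the weak$^*$ topology.
\end{example}

\begin{example}[$W^*$-algebras]\label{W example}
If $\B=\M_1$ and the other $\M_n$ are trivial, then $\Sigma$ is the normal
state space with the norm topology. If $\B$ is a factor not of type $I$, it has
one locally normal factor representation up to quasi-equivalence, and no
irreducible one. If the center of $\B$ is diffuse, it has no locally normal
factor representation at all.
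\end{example}

\section{General Theory}

Throughout this section $\B$ is a $W^*$-generated algebra.

\subsection{A Measure of Impurity}

For $c\in\B_{sa}$ and a positive functional $\omega$ on $\B$, put
\[
V_c(\omega)=\sup\{|\omega'(c)|:\omega'\in\B^*,\ 0\le\omega'\le\omega\}.
\]
This is positively homogeneous in $\omega$, and
$|V_c(\omega)-V_{c'}(\omega)|\le\|c-c'\|\,\|\omega\|$.

\begin{lemma}\label{V}\hfill
\begin{enumerate}
\item $V_c$ is weak$^*$ upper semicontinuous on the state space.
\item $|\omega(zc)|\le V_c(\omega)$ for every central projection
$z\in\B^{**}$.
\item If $\omega_1,\dots,\omega_m$ are mutually disjoint, then
$V_c(\sum_k\omega_k)\le\sum_kV_c(\omega_k)$.
\item A state $\psi\in\Sigma$ is pure if and only if $V_{c-\psi(c)}(\psi)=0$
for all $c$ in a dense subset of $\A_{sa}$. The function
$\psi\mapsto V_{c-\psi(c)}(\psi)$ is upper semicontinuous, so the pure states
form a $G_\delta$ in $\Sigma$.
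\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega_i\to\omega$ weak$^*$ and $0\le\omega_i'\le\omega_i$, then every
cluster point of $(\omega_i')$ lies between $0$ and $\omega$. This gives (i).
For (ii), note that $0\le\omega(z\,\cdot)\le\omega$. For (iii), let $z_k$ be
the central support of $\omega_k$. If $0\le\omega'\le\sum_k\omega_k$, then
$\omega'=\sum_k\omega'(z_k\,\cdot)$ and $0\le\omega'(z_k\,\cdot)\le\omega_k$.

The condition in (iv) says that each $\omega'$ with $0\le\omega'\le\psi$ agrees
with $\omega'(1)\psi$ on $\A$. Since $\omega'$ is a multiple of an element of
$\Sigma$, the two then agree on $\B$. Semicontinuity follows from (i) and the
Lipschitz dependence on $c$.
\end{proof}

\begin{lemma}\label{range}
Let $\psi$ be a state of a prime $C^*$-algebra, $x$ an element of the algebra,
and $\eps>0$. There is a pure state $\omega$ with $|\omega(x)-\psi(x)|<\eps$.
\end{lemma}

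\begin{proof}
We may assume $\psi(x)=0$ and $\|x\|\le1$. Let $\Lambda$ be a finite
$\eps/3$-net in the unit circle. For $\lambda\in\Lambda$, the element
$h_\lambda=(\re(\lambda x)+\eps/3)_+$ is nonzero, because
$\psi(\re(\lambda x))=0$. By primeness, the ideals generated by the $h_\lambda$
have nonzero intersection. So some irreducible representation $\pi$ has
$\pi(h_\lambda)\ne0$ for all $\lambda\in\Lambda$. The numerical range $W$ of
$\pi(x)$ then satisfies $\sup\re(\lambda W)\ge-\eps/3$ for $\lambda\in\Lambda$,
and hence $\sup\re(\lambda W)\ge-2\eps/3$ whenever $|\lambda|=1$. By the
Toeplitz--Hausdorff theorem $W$ is convex, so its distance from $0$ is at most
$2\eps/3$.
\end{proof}

Both halves of the dichotomy rest on the next proposition.

\begin{proposition}\label{flat}
Suppose $\B$ is prime and separably represented. Let $\psi\in\Sigma$ and
$c\in\B_{sa}$ satisfy $\psi(c)=0$, and let $\eps>0$. Then $\psi$ lies in the
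closure of the convex hull of the open set
\[
F(c,\eps)=\{\omega\in\Sigma:V_c(\omega)<\eps\}.
\]
\end{proposition}

\begin{proof}
Let $b\in\B_{sa}$ and $\delta>0$. Lemma \ref{range}, applied to $b+ic$, gives a
pure state $\omega_0$ of $\B$, not necessarily locally normal, with
\[
\omega_0(b)>\psi(b)-\delta\qquad\text{and}\qquad
V_c(\omega_0)=|\omega_0(c)|<\eps.
\]
The two strict inequalities persist on a weak$^*$ neighborhood of $\omega_0$,
and $\Sigma$ is weak$^*$ dense. Hence
$\sup\{\omega(b):\omega\in F(c,\eps)\}\ge\psi(b)$. By the Hahn--Banach theorem,
$\psi$ lies in the weak$^*$ closed convex hull of $F(c,\eps)$. Now apply
Proposition \ref{topology}(ii).
\end{proof}

\subsection{The Dichotomy}

For $\chi\in\Sigma$, let $\Delta_\chi$ be the set of states in $\Sigma$ which
are disjoint from $\chi$.

\begin{definition}
A prime, separably represented $W^*$-generated algebra is \textbf{wild} if
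$\Delta_\chi$ is dense for every $\chi\in\Sigma$, and \textbf{tame} otherwise.
\end{definition}

A \emph{continuity point} is a point of $\Sigma$ at which the identity map is
continuous from the local topology to the norm topology.

\begin{theorem}\label{dichotomy}
Let $\B$ be prime and separably represented.
\begin{enumerate}
\item Suppose $\B$ is wild. Then the pure states form a dense $G_\delta$ in
$\Sigma$, and each unitary equivalence class of them is meager. There are
continuum many inequivalent faithful locally normal irreducible
representations, in each of which every normal state of every $\M_n$ is a
vector state.
\item Suppose $\B$ is tame. Then it has a faithful locally normal factor
representation $\rho$ which is quasi-contained in every faithful locally normal
representation. The $\rho$-normal continuity points are comeager in $\Sigma$.
There is a nonzero ideal $\J$ such that every locally normal representation
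which is nondegenerate on $\J$ is quasi-equivalent to $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $c\in\A_{sa}$ and $\eps>0$. We claim that the open set
\[
G=\{\psi\in\Sigma:V_{c-\psi(c)}(\psi)<2\eps\}
\]
is dense. Let $U$ be an open neighborhood of $\psi\in\Sigma$. Adding a scalar
to $c$ does not change $G$, so assume $\psi(c)=0$. By Proposition \ref{flat},
$U$ contains a convex combination $\psi'=\sum_{k=1}^mt_k\omega_k$ with
$\omega_k\in F(c,\eps)$. The conditions $\psi'\in U$ and
$\omega_k\in F(c,\eps)$ survive small changes of the $\omega_k$. Since $\B$ is
wild, we may move $\omega_2,\dots,\omega_m$ in turn so that each is disjoint
from the average of its predecessors. Then the $\omega_k$ are mutually
disjoint, and Lemma \ref{V}(iii) gives $V_c(\psi')<\eps$. In particular
$|\psi'(c)|<\eps$, so $\psi'\in G$. This proves the claim.

By Lemma \ref{V}(iv) and Baire's theorem, the pure states form a dense
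$G_\delta$. The equivalence class of a pure state $\chi$ misses the dense
$G_\delta$ set $\Delta_\chi$, so it is meager. Also $\Delta$ is a dense
$G_\delta$ in $\Sigma\times\Sigma$. It misses the diagonal, so $\Sigma$ has no
isolated points. By Mycielski's theorem \cite[19.1]{Kechris}, every comeager
subset of $\Sigma$ contains a Cantor set of mutually disjoint states. Apply
this to the set of pure states satisfying the conclusion of Proposition
\ref{generic}.

(ii) Choose $\chi\in\Sigma$ with $\Delta_\chi$ not dense, and put
\[
\J_\chi=\bigcap_{\omega\in\Delta_\chi}\ker\pi_\omega
\]
(this is $\B$ if $\Delta_\chi$ is empty). Every state which is normal for
$\bigoplus_{\omega\in\Delta_\chi}\pi_\omega$ lies in $\Delta_\chi$. Hence
$\J_\chi\ne0$, by Proposition \ref{topology}(iii). A locally normal
representation disjoint from $\pi_\chi$ annihilates $\J_\chi$. Therefore
\begin{equation}\label{J}
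\text{a locally normal representation which is nondegenerate on $\J_\chi$ is
quasi-contained in $\pi_\chi$.}
\end{equation}

\emph{Step 1: Continuity points are comeager.} The set
$Y=\{\psi\in\Sigma:\|\psi|_{\J_\chi}\|=1\}$ is a $G_\delta$. Take a faithful
locally normal representation and restrict it to the essential subspace of
$\J_\chi$. The kernel of the resulting representation meets $\J_\chi$
trivially, so it is zero by primeness. The normal states of this representation
lie in $Y$. Thus $Y$ is dense.

By \eqref{J}, $Y$ consists of $\pi_\chi$-normal states, so it is norm
separable. For each $k$, cover $Y$ by countably many norm closed balls of
radius $1/k$. Their intersections with $\Sigma$ are weak$^*$ closed in
$\Sigma$, hence closed. By Baire's theorem the union $O_k$ of their interiors
is dense. Every point of $\bigcap_kO_k$ is a continuity point. So the set $Y_0$
of continuity points with faithful GNS representation is comeager, by
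Proposition \ref{generic}.

\emph{Step 2: Every continuity point $\psi$ is a factor state.} Let
$z\in\B^{**}$ be a central projection, and let $c\in\B_{sa}$ satisfy
$\psi(c)=0$. By Lemma \ref{V}(ii), $|\omega(zc)|<\eps$ for all $\omega$ in the
convex hull of $F(c,\eps)$. By Proposition \ref{flat}, $\psi$ is a limit of
such states, and the convergence is in norm. Since $\eps$ is arbitrary,
$\psi(zc)=0$. Thus $\psi(zb)=\psi(z)\psi(b)$ for $b\in\B$, and so for
$b\in\B^{**}$. Taking $b=z$ gives $\psi(z)\in\{0,1\}$.

\emph{Step 3: Uniqueness.} Fix $\psi\in Y_0$ and put $\rho=\pi_\psi$. If
$\sigma$ is faithful and locally normal, then every continuity point is a norm
limit of $\sigma$-normal states, and so is $\sigma$-normal. Hence $\rho$ is
quasi-contained in $\sigma$, and every continuity point is $\rho$-normal.
Finally, all elements of $\Delta_\psi$ are at norm distance $2$ from $\psi$, so
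$\Delta_\psi$ is not dense. We may therefore take $\chi=\psi$ in \eqref{J}, and
$\J=\J_\psi$ has the required property.
\end{proof}

\begin{remark}
The ideal $\J$ plays the part of the compact operators in Theorem
\ref{classical}. As Example \ref{W example} shows, $\rho$ need not be of type
$I$.
\end{remark}

\subsection{Characterization: The Normal Unique Extension Property}

Tameness can be decided inside any one faithful locally normal factor
representation. We need a standard way of producing non-normal states.

\begin{lemma}\label{escape}
Let $\chi$ be a faithful normal state of a $W^*$-algebra $\Pp$. Let $\omega_k$
be states of $\Pp$, and $y_k\in\Pp$ positive contractions, with
$\chi(y_k)\le2^{-k}$ and $\omega_k(y_k)\ge1/2$. Then no weak$^*$ cluster point
of $(\omega_k)$ is normal.
\end{lemma}

\begin{proof}
The function $f(t)=t/(1+t)$ is operator monotone on $[0,\infty)$. So the
elements $x_m=\sup_lf(y_m+\dots+y_l)$ exist and form a decreasing sequence.
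Since $\chi(x_m)\le2^{1-m}$, they decrease to $0$. For $k\ge m$ we have
$x_m\ge f(y_k)\ge y_k/2$. Hence any cluster point $\omega$ has
$\omega(x_m)\ge1/4$ for all $m$.
\end{proof}

\begin{theorem}\label{char}
Let $\sigma$ be a faithful locally normal factor representation of $\B$, and
identify $\B$ with its image in $\Pp=\sigma(\B)''$. Then $\B$ is prime and
separably represented, and the following are equivalent:
\begin{enumerate}
\item $\B$ is wild.
\item $(\Pp,\B)$ fails \NUEP.
\item $\Pp$ has a singular state whose restriction to $\B$ has a faithful
locally normal GNS representation.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of a factor representation is prime. Also $\sigma$ is
quasi-equivalent to a cyclic subrepresentation, which acts on a separable space
by Lemma \ref{basic}. In particular $\Pp$ has a faithful normal state $\chi$.

(i $\implies$ ii) Choose $\psi_k\in\Sigma$ disjoint from $\chi|_\B$ and
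converging to it. There are positive contractions $y_k\in\B$ with
$\chi(y_k)\le2^{-k}$ and $\psi_k(y_k)\ge1/2$. Extend each $\psi_k$ to a state
of $\Pp$. A cluster point of these extensions agrees with $\chi$ on $\B$, and
is not normal by Lemma \ref{escape}.

(ii $\implies$ iii) Let $\omega\ne\varphi$ be states of $\Pp$ which agree on
$\B$, with $\varphi$ normal. As $\B$ is weakly dense, the singular part
$\omega_s$ of $\omega$ is nonzero. Its restriction to $\B$ is dominated by that
of $\varphi$, and so is $\sigma$-normal. The GNS representation of this
restriction is therefore quasi-equivalent to $\sigma$. Normalize $\omega_s$.

(iii $\implies$ i) Let $\omega$ be as in (iii), and suppose $\B$ is tame. By
Theorem \ref{dichotomy}(ii), $\sigma$ is quasi-equivalent to $\rho$. So there
are a normal state $\psi$ of $\Pp$ and an open neighborhood $U$ of $\psi|_\B$
whose elements are all within norm distance $1$ of $\psi|_\B$. The states of
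$\Pp$ of the form $\sum_{j=1}^m\omega(b_j^*\,\cdot\,b_j)$, $b_j\in\B$, are
singular. Their restrictions are dense in $\Sigma$, by Proposition
\ref{topology}(iii). Choose one of them, $\omega'$, with $\omega'|_\B\in U$.
Since $\|\omega'-\psi\|=2$, there is a self-adjoint contraction $y\in\Pp$ with
$\omega'(y)-\psi(y)>1$.

The normal states are weak$^*$ dense in the state space of $\Pp$. Hence
$(\iota(\omega'|_\B),\omega'(y))$ lies in the weak closure, and so in the
closure, of the convex set
\[
\{(\iota(\varphi|_\B),\varphi(y)):\varphi\text{ a normal state of }\Pp\}
\subseteq\E\times\bbC.
\]
Thus some normal state $\varphi$ has $\varphi|_\B\in U$ and
$\varphi(y)-\psi(y)>1$. By Kaplansky's density theorem
$\|(\varphi-\psi)|_\B\|=\|\varphi-\psi\|>1$, contrary to the choice of $U$.
\end{proof}

Theorems \ref{dichotomy} and \ref{char} together prove Theorem \ref{main}.

\subsection{Characterization: The Type $I$ Condition}

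We now drop the assumptions that $\B$ is prime and separably represented. If
$\sigma$ is locally normal, then $\sigma(\B)$ is $W^*$-generated with respect
to the $\sigma(\M_n)$. Using $\sigma(\A)$ to define its local topology, we
identify its locally normal states with the closed set
\[
\Sigma_\sigma=\{\omega\in\Sigma:\omega(\ker\sigma)=0\}.
\]
Direct integrals below are taken over standard measure spaces. An equivalence
relation on a Polish space is \emph{smooth} if its classes are the fibers of a
real-valued Borel function. When all $\M_n$ are trivial, (v) below says that
$\B$ is of type $I$, and the equivalence of (ii)--(v) is Glimm's
\cite{Glimm}.

\begin{theorem}\label{glimm}
For a $W^*$-generated algebra $\B$, the following are equivalent:
\begin{enumerate}
\item $(\sigma(\B)'',\sigma(\B))$ has \NUEP\ for every locally normal factor
representation $\sigma$.
\item Locally normal factor representations with the same kernel are
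quasi-equivalent.
\item Locally normal irreducible representations with the same kernel are
unitarily equivalent.
\item Unitary equivalence is smooth on the pure states in $\Sigma$.
\item Every factor representation which is a direct integral of locally normal
irreducible representations is of type $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i), (ii), and (iii) follows from Theorem \ref{main},
applied to the algebras $\sigma(\B)$. Note that a direct integral of locally
normal representations is locally normal, by monotone convergence, since each
$\M_n$ is $\sigma$-finite.

(i $\implies$ v) Let $\sigma=\int^\oplus\sigma_t\,d\mu(t)$ be a factor
representation, with each $\sigma_t$ locally normal and irreducible. The
complement of $\Sigma_\sigma$ is covered by the open sets
$\{\omega:\omega(b)\ne0\}$, $b\in\ker\sigma$, and hence by countably many of
them. So almost every $\sigma_t$ factors through $\sigma(\B)$. This algebra is
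tame; let $\J$ be its ideal from Theorem \ref{dichotomy}(ii). Some $\sigma_t$
which factors through $\sigma(\B)$ is nonzero on $\J$. Being irreducible, it is
nondegenerate on $\J$, and so is quasi-equivalent to $\sigma$.

(v $\implies$ iv) Unitary equivalence of pure states is Borel, by Lemma
\ref{disjoint}. Suppose it is not smooth. By \cite{HKL} there is a continuous
map $t\mapsto\psi_t$ from $\{0,1\}^{\bbN}$ to the pure states in $\Sigma$, such
that $\psi_s$ and $\psi_t$ are equivalent exactly when $s$ and $t$ agree
eventually. Let $\sigma=\int^\oplus\pi_{\psi_t}\,dt$, with respect to Haar
measure. The diagonal algebra is maximal abelian in $\sigma(\A)'=\sigma(\B)'$,
so each central projection of $\sigma(\B)''$ is the indicator of a Borel set
$T$. There is a bounded sequence $a_k\in\A$ with
$\pi_{\psi_t}(a_k)\to1_T(t)1$ strongly for almost all $t$. So $T$ differs by a
null set from the tail set $\{t:\pi_{\psi_t}(a_k)\to1\text{ strongly}\}$, and
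is null or conull. Thus $\sigma$ is a factor representation. If it were a
multiple of an irreducible representation, almost all $\pi_{\psi_t}$ would be
equivalent, by uniqueness of the disintegration of $\sigma|_\A$ over the
diagonal algebra. This is false, so (v) fails.

(iv $\implies$ i) Suppose (i) fails for $\sigma$. Passing to $\sigma(\B)$, we
may assume that $\B$ is wild and weakly dense in $\Pp=\sigma(\B)''$. The
unitary group of $\A$ acts by homeomorphisms on the pure states in $\Sigma$. By
Kadison's transitivity theorem, its orbits are the equivalence classes.

This action is topologically transitive. Indeed, nonempty open sets
$U_1,U_2\subseteq\Sigma$ contain the restrictions $\psi_1,\psi_2$ of faithful
normal states of $\Pp$. Since $\psi_2$ is a vector state in $\pi_{\psi_1}$,
there is $a\in\A$ with $\psi_1(a^*\,\cdot\,a)/\psi_1(a^*a)\in U_2$. The same
holds for a pure state in $U_1$ close to $\psi_1$, and the resulting state in
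$U_2$ is equivalent to it. By the topological zero-one law
\cite[8.46]{Kechris}, an invariant real-valued Borel function is constant on a
comeager set. Since the classes are meager, (iv) fails.
\end{proof}

\section{$C^*$-Inclusions}

Let $(\Cc,\D)$ be a $C^*$-inclusion. For a representation $\rho$ of $\Cc$, put
\[
\B_\rho=C^*(\rho(\Cc),\rho(\D)'').
\]
Say that $\rho$ and $\sigma$ are \emph{weakly equivalent over $\D$} if
$\rho(c)\mapsto\sigma(c)$ extends to an isomorphism of $\B_\rho$ onto
$\B_\sigma$ which carries $\rho(\D)''$ onto $\sigma(\D)''$. In that case
$\ker\rho=\ker\sigma$, and $\rho|_\D$ is quasi-equivalent to $\sigma|_\D$. For
$\D=\bbC1$ this is ordinary weak equivalence.

\begin{theorem}\label{inclusion}
Let $(\Cc,\D)$ be a separable $C^*$-inclusion and $\rho$ a factor
representation of $\Cc$.
\begin{enumerate}
\item If $(\rho(\Cc)'',\B_\rho)$ has \NUEP, then every factor representation
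weakly equivalent to $\rho$ over $\D$ is quasi-equivalent to $\rho$.
\item Otherwise, continuum many inequivalent irreducible representations are
weakly equivalent to $\rho$ over $\D$. Moreover, every $\rho|_\D$-normal state
of $\D$ extends to continuum many inequivalent pure states of $\Cc$.
\end{enumerate}
The second case occurs whenever $(\rho(\Cc)'',\B_\rho)$ fails
\textup{(\textsf{f!PsE})}.
\end{theorem}

\begin{proof}
We may assume $\rho$ is cyclic. Then $\B_\rho$ is $W^*$-generated, with
$\M_n=\rho(\D)''$ for all $n$ and $\A=\rho(\Cc)$. The representations weakly
equivalent to $\rho$ over $\D$ are exactly the $\pi\circ\rho$ with $\pi$ a
faithful locally normal representation of $\B_\rho$. By Lemma \ref{basic}(ii),
applied also to direct sums, passing from $\pi$ to $\pi\circ\rho$ does not
change commutants or intertwiners. Now apply Theorems \ref{dichotomy} and
\ref{char}, and Proposition \ref{PsE}.
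\end{proof}

\section{$W^*$-Inclusions}\label{W section}

Let $\Pp$ be a $II_1$ factor with separable predual and trace $\tau$. For a
$W^*$-subalgebra $\M$, let $E_\M$ be the trace-preserving conditional
expectation. We say that $\M$ has \emph{uniformly infinite index} if there is
no nonzero projection $p\in\M'\cap\Pp$ for which $\M p\subseteq p\Pp p$ is an
irreducible subfactor of finite index. Abelian subalgebras and irreducible
subfactors of infinite index are examples.

We use Popa's intertwining theorem \cite[Thm.~2.1, Cor.~2.3]{Popa06} in the
following form (see also \cite[Lemma 2.1]{BMO}). For any nonzero projection
$e\in\Pp$, the subalgebra $\M$ has uniformly infinite index if and only if
there are unitaries $u_l\in e\Pp e$ with
\begin{equation}\label{popa}
\|E_\M(xu_ly)\|_2\to0\qquad\text{for all }x,y\in\Pp.
\end{equation}
Given finitely many such subalgebras, one sequence can be chosen which works
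for all of them \cite[Remark 3.3]{Vaes}.

\begin{theorem}\label{finite}
Let $\M_1,\M_2,\dots$ be $W^*$-subalgebras of $\Pp$ of uniformly infinite
index. Let $\B\subseteq\Pp$ be a weakly dense $C^*$-algebra generated by the
$\M_n$ and a countable set. Then $\B$ is wild.
\end{theorem}

\begin{proof}
Enumerate $\A_0$. Fix $k$, put $L=2^k$, and choose $L\times L$ matrix units
$e_{ij}\in\Pp$ with $\sum_ie_{ii}=1$. Take unitaries of $e_{11}\Pp e_{11}$
satisfying \eqref{popa} for $\M_1,\dots,\M_k$. Choose $b_1,\dots,b_L$ from this
sequence, one after another, so that the elements $v_i=e_{i1}b_i$ satisfy
\[
\|E_{\M_n}(av_iv_j^*a^*)\|_2<L^{-3}
\]
whenever $j<i$, $n\le k$, and $a$ is among the first $k$ elements of $\A_0$.
Taking adjoints gives the same estimate for $j>i$.

We have $v_i^*v_j=\delta_{ij}e_{11}$ and $\sum_iv_iv_i^*=1$. So
$y_k=L^{-1}\sum_{i,j}v_iv_j^*$ is a projection of trace $2^{-k}$. Let
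$\omega_k=L\,\tau(y_k\,\cdot)$, a normal state with $\omega_k(y_k)=1$. For $n$
and $a$ as above and $x\in\M_n$,
\[
|\omega_k(a^*xa)-\tau(a^*xa)|
=\Big|\sum_{i\ne j}\tau\big(E_{\M_n}(av_iv_j^*a^*)\,x\big)\Big|
\le2^{-k}\|x\|.
\]
Thus $\omega_k|_\B\to\tau|_\B$ in $\Sigma$, and hence weak$^*$. A cluster point
of $(\omega_k)$ agrees with $\tau$ on $\B$, and is not normal by Lemma
\ref{escape}. Now apply Theorem \ref{char}.
\end{proof}

\begin{remark}
The hypothesis cannot be weakened. If some $\M_np\subseteq p\Pp p$ has finite
index, then a Pimsner--Popa basis \cite{PP} shows that $\Pp$ itself is
generated, as a $C^*$-algebra, by $\M_n$ and finitely many elements. The
algebra $\B=\Pp$ is tame.
\end{remark}

\begin{corollary}\label{pure}
If $\M_1,\M_2,\dots$ have uniformly infinite index in $\Pp$, then every normal
state of $\M_1$ extends to a pure state of $\Pp$ which is normal on every
$\M_n$. In particular, every normal state of a MASA extends to a pure state of
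$\Pp$.
\end{corollary}

\begin{proof}
Adjoin a countable weakly dense set to the $\M_n$ to form $\B$. By Theorems
\ref{finite} and \ref{dichotomy}(i), the given state extends to a pure state in
$\Sigma$. Extend this to a pure state of $\Pp$.
\end{proof}

For a single subfactor, pure states detect the Jones index exactly.

\begin{theorem}\label{index}
Let $\M\subseteq\Pp$ be an inclusion of $II_1$ factors with separable preduals.
Then the following are equivalent:
\begin{enumerate}
\item $[\Pp:\M]=\infty$.
\item Every normal state of $\M$ extends to a pure state of $\Pp$.
\item The trace of $\M$ extends to a pure state of $\Pp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i $\implies$ ii) For an irreducible subfactor this is Corollary \ref{pure}.
Suppose next that $\M'\cap\Pp$ is finite-dimensional, and write $1=\sum_ip_i$
with each $p_i$ minimal in it. By the local index formula \cite[\S2.2]{Jones},
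\[
[\Pp:\M]=\sum_i\tau(p_i)^{-1}[p_i\Pp p_i:\M p_i].
\]
So one of the irreducible subfactors $\M p_i\subseteq p_i\Pp p_i$ has infinite
index. Transfer the given state to $\M p_i\cong\M$, and extend it to a pure
state $\omega$ of $p_i\Pp p_i$. Then $\omega(p_i\,\cdot\,p_i)$ is the required
pure state.

Finally, suppose $\M'\cap\Pp$ is infinite-dimensional. It contains a sequence
of nonzero orthogonal projections $p_k$ with sum $1$. The map
$(x_k)\mapsto\sum_kx_kp_k$ embeds $\ell^\infty(\M)$ in $\Pp$, and sends the
constant sequences to $\M$. The tracial ultrapower $\M^{\mathcal U}$ is a
quotient of $\ell^\infty(\M)$. By \cite{Popa95} it contains a Haar unitary free
from $\M$, and hence the $II_1$ factor $\M*L(\bbZ)$. In this factor $\M$ is
irreducible and of infinite index, so the given state extends to a pure state
of $\M*L(\bbZ)$. Extend that to a pure state of $\M^{\mathcal U}$, pull it back
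to $\ell^\infty(\M)$, and extend it to a pure state of $\Pp$.

(ii $\implies$ iii) This is immediate.

(iii $\implies$ i) If the index is finite, then $x\le[\Pp:\M]E_\M(x)$ for all
$x\ge0$ \cite{PP}. So every state extending the trace of $\M$ is dominated by
$[\Pp:\M]\tau$. Such a state is normal, and $\Pp$ has no normal pure states.
\end{proof}

\section{Applications}\label{applications}

\subsection{Restrictions of Group Representations}

We write $\lambda_G$ for the regular representation of a discrete group $G$,
and $L(G)=\lambda_G(G)''$. ICC groups are understood to be infinite.

\begin{theorem}\label{groups}
Let $G$ be a countable ICC group, and let $H_1,H_2,\dots$ be subgroups of
infinite index. Then $G$ has continuum many inequivalent irreducible unitary
representations $\pi$ such that $\pi$ is weakly equivalent to $\lambda_G$, and
$\pi|_{H_n}$ is quasi-equivalent to $\lambda_{H_n}$ for every $n$.
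\end{theorem}

\begin{proof}
By B.~H.~Neumann's lemma, $G$ is not the union of finitely many cosets of
subgroups of infinite index. So for each $n$ there is a sequence $g_l\in G$
which eventually leaves every set $sH_nt$, $s,t\in G$. The unitaries
$\lambda_G(g_l)$ satisfy \eqref{popa}, so $L(H_n)$ has uniformly infinite index
in $L(G)$. By Theorem \ref{finite}, the $C^*$-algebra $\B$ generated by
$\lambda_G(G)$ and the $L(H_n)$ is wild. Take $\A=C^*_r(G)$, and restrict to
$G$ the representations given by Theorem \ref{dichotomy}(i). They remain
irreducible and inequivalent, by Lemma \ref{basic}(ii). Each is faithful on
$C^*_r(G)$, and is faithful and normal on every $L(H_n)$.
\end{proof}

The list $(H_n)$ may include all finitely generated subgroups of infinite
index, since there are only countably many. Taking a single subgroup gives a
relative form of Thoma's theorem.

\begin{corollary}
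Let $H$ be a subgroup of a countable ICC group $G$. Every irreducible unitary
representation of $G$ restricts to a type $I$ representation of $H$ if and only
if $H$ has finite index or is virtually abelian.
\end{corollary}

\begin{proof}
The restriction of an irreducible representation to a subgroup of finite index
has finite-dimensional commutant, and a virtually abelian group is of type $I$.
Conversely, suppose $H$ has infinite index and all the restrictions are of type
$I$. Then $\lambda_H$ is of type $I$, by Theorem \ref{groups}. This forces $H$
to be virtually abelian \cite{Kaniuth}.
\end{proof}

\subsection{Correspondences}

A \emph{correspondence} between $W^*$-algebras $\M$ and $\N$ is a Hilbert space
with commuting normal representations of $\M$ and $\N^{op}$. Two
correspondences are \emph{weakly equivalent} if they define the same seminorm
on the algebraic tensor product $\M\odot\N^{op}$. A correspondence is
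\emph{factorial} if the two actions generate a factor.

\begin{theorem}\label{corr}
Let $\M$ and $\N$ have separable preduals. Let $\Hh$ be a nonzero separable
correspondence between them, and $\B\subseteq B(\Hh)$ the $C^*$-algebra
generated by the two actions. The weak equivalence class of $\Hh$ contains a
factorial correspondence if and only if $\B$ is prime. In that case exactly one
of the following holds:
\begin{enumerate}
\item The class contains a factorial correspondence which is quasi-contained in
all of its members.
\item The class contains continuum many non-isomorphic irreducible
correspondences.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\B$ is $W^*$-generated with respect to the images of $\M$ and
$\N^{op}$, and is separably represented. Its faithful locally normal
representations are the correspondences weakly equivalent to $\Hh$. An algebra
with a faithful factor representation is prime. The rest is Theorem
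\ref{dichotomy}.
\end{proof}

For the identity correspondence of a factor $\M$, case (i) holds exactly when
$\M$ is full \cite[Prop.~3.2 and Remark 3.3]{BMO}. By Theorem \ref{char}, the
condition \NUEP\ thus extends the notion of fullness to all factorial
correspondences.

\subsection{Nets of Factors}

Let $\M_1\subseteq\M_2\subseteq\cdots$ be normal inclusions of factors with
separable preduals, and let $\B$ be their $C^*$-inductive limit. Under the
split property, type $I$ factors can be interpolated in the sequence, and they
supply pure locally normal states. The next result needs no such hypothesis,
and does not assume a vacuum representation.

\begin{theorem}
Either all locally normal representations of $\B$ are quasi-equivalent, or $\B$
has continuum many inequivalent locally normal irreducible representations. The
second case occurs if $\M_n'\cap\M_{n+1}\ne\bbC1$ for all $n$.
\end{theorem}

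\begin{proof}
A state which is normal on each $\M_n$ lies in $\Sigma$, by Lemma
\ref{basic}(i), since $\bigcup_n\M_n$ is norm dense. Such states exist, because
normal states can be extended from one $\M_n$ to the next. Every locally normal
representation is isometric on each factor $\M_n$, hence faithful. A nonzero
ideal of $\B$ meets $\M_n$ nontrivially for all large $n$, and factors are
prime. So $\B$ is prime and separably represented. If $\B$ is tame, then $\rho$
is quasi-contained in every nonzero subrepresentation of any locally normal
representation, so all of these are quasi-equivalent to $\rho$. Otherwise
Theorem \ref{dichotomy}(i) applies.

Now suppose $p_n\in\M_n'\cap\M_{n+1}$ is a projection other than $0$ and $1$.
Since $\M_n\cong\M_np_n\cong\M_n(1-p_n)$, each normal state of $\M_n$ has one
normal extension to $\M_{n+1}$ with value $0$ at $p_n$, and another with value
$1$. So there are $\psi_0,\psi_1\in\Sigma$ with $\psi_j(p_n)=j$ for all $n$. As
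$p_n$ commutes with $\M_n$, we have $\pi_{\psi_j}(p_n)\to j1$ strongly. Hence
$\psi_0$ and $\psi_1$ are disjoint.
\end{proof}

\section{Conclusion}

Theorem \ref{char} reduces the dichotomy to a unique extension property, but we
have related that property to a standard invariant of inclusions only inside
$II_1$ factors. We leave the following questions open.

\begin{enumerate}
\item[Q1] In the setting of Theorem \ref{char}, does (\textsf{f!PsE}) for
$(\Pp,\B)$ imply \NUEP? If so, the faithful unique pseudo-expectation property
of \cite{PZ} would itself characterize tameness.
\item[Q2] Let $\M$ be a $W^*$-subalgebra of a type $III$ factor $\Pp$ with
separable predual. When is every weakly dense $C^*$-algebra generated by $\M$
and a countable set wild? For $II_1$ factors, Theorem \ref{finite} and the
remark after it give the answer.
\item[Q3] Does Theorem \ref{index} hold without separability of the preduals?
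\end{enumerate}

\end{document}
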